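\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wF}{\widehat{F}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Sharp exponents for the solvability of systems of quadratic equations over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how large a set in $\F_q^d$ must be to contain $k$-simplices with prescribed edge lengths. For $k\ge3$ and $d-k$ even, we lower the best known exponent $\frac{d+k}{2}-1+\frac{2}{k+1}$ to $\frac{d+k}{2}-1+\frac1k$ over prime fields, and this is sharp. Above this threshold the set contains almost all simplices of the appropriate discriminant. Over arbitrary fields of odd order, the sharp exponent for the same conclusion is $\frac{d+k}{2}-1+\frac{1}{k-1}$.
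\end{abstract}

\section{Introduction}

The aim of this paper is to find the exact exponents at which complete systems of quadratic equations become solvable in subsets of vector spaces over finite fields. They will all be read off from moment estimates for the intersection of a set with a randomly moved copy of itself. We begin with the history of the problem.

Throughout, $q$ is a large odd prime power and $Q$ is a non-degenerate quadratic form on $V=\F_q^d$. We write $X\lesssim Y$ for $X=O(Y)$, $X\asymp Y$ for $X\lesssim Y\lesssim X$, and $X\ll Y$ for $X=o(Y)$ as $q\to\infty$. Implied constants depend only on the dimension and on the number of variables. Given $\cE\subset V$ and $k\le d$, we consider the system
\begin{equation}\label{system}
Q(x_i-x_j)=\lambda_{ij}\quad(0\le i<j\le k),\qquad x_0,\dots,x_k\in\cE .
\end{equation}
There are $q^{\binom{k+1}{2}}$ choices of $\lambda=(\lambda_{ij})$. Apart from degenerate cases, those for which (\ref{system}) is solvable correspond to the congruence classes of $k$-simplices in $\cE$.

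For $k=1$ this is the Erd\H{o}s--Falconer distance problem of Iosevich and Rudnev (\cite{ir}); see \cite{pstx} for recent progress. The study of larger $k$ was begun by Hart and Iosevich (\cite{hi}). Chapman, Erdo\u{g}an, Hart, Iosevich and Koh (\cite{chapman}) proved that (\ref{system}) is solvable for a positive proportion of all $\lambda$ when $|\cE|\gtrsim q^{(d+k)/2}$. Vinh (\cite[Theorem 2.7]{vinh}) showed that large vertex sets in edge-colored pseudo-random graphs contain almost all colorings of a small complete graph. He deduced (\cite[Theorem 2.25]{vinh}) that (\ref{system}) is solvable for almost all $\lambda$ when $|\cE|\gg q^{(d+k)/2}$.

Bennett, Hart, Iosevich, Pakianathan and Rudnev (\cite{bhipr}) used the group of rigid motions to obtain a positive proportion of the classes with the exponent $d-\frac{d-1}{k+1}$. They also showed that for $k=d$ the exponent cannot be less than $d-1+\frac1d$. McDonald (\cite{mcdonald}) extended their upper bound to $k>d$. Recently Pham, Shen and Xue (\cite{psx1,psx2}) found a way to lower the ambient dimension by passing to isotropic quotients. For $2\le k<d$ they obtained a positive proportion of the classes with the exponents
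\begin{equation}\label{record}
\frac{d+k-1}{2}\quad(d-k\text{ odd}),\qquad\qquad \frac{d+k}{2}-1+\frac{2}{k+1}\quad(d-k\text{ even}).
\end{equation}
They proved that the first exponent is sharp. The second comes from the case $k=d$ of \cite{bhipr}, which to our knowledge has not been improved in any dimension.

We will close this gap over prime fields for every $k\ge3$, by replacing $\frac{2}{k+1}$ with $\frac1k$. Over general fields we obtain $\frac1{k-1}$. Our conclusions are of the ``almost all'' type, as in \cite{vinh}, and in this form the exponent for general fields is sharp too, because of subfields.

\section{Statement of results}

\subsection{Intersections under rigid motions}

A \emph{motion} of $V$ is a map $g(x)=\theta(x+z)$, where $z\in V$ and $\theta$ belongs to the orthogonal group $O(V)$ of $Q$. Two tuples of points are \emph{congruent} if some motion takes one to the other. The symbol $\E$ denotes a uniform average. For a non-empty set $\cE\subset V$, put
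\[
N=\frac{q^d}{|\cE|},\qquad X(g)=\frac{q^d}{|\cE|^2}\,|\cE\cap g^{-1}\cE| .
\]
The average of $X$ over all motions is $1$. Our main estimate concerns its higher moments.

\begin{theorem}\label{moment}
Let $d\ge3$ and $t\ge d+1$. Define
\[
\varepsilon=\frac{N^{t-1}}{q^{d-1}}\ \text{ if $q$ is prime},\qquad
\varepsilon=\frac{N^{t-2}}{q^{d-2}}\ \text{ otherwise}.
\]
If $\varepsilon\le1$, then $\E X^t=1+O(\varepsilon)$. Consequently, the proportion of tuples in $V^t$ that have no congruent copy in $\cE$ is $O(\varepsilon)$.
\end{theorem}

The method of \cite{bhipr,mcdonald} gives the error term $N^t/q^{d-1}$. Over prime fields, Theorem \ref{moment} therefore lowers their exponent for $t$-point configurations from $d-\frac{d-1}{t}$ to $d-\frac{d-1}{t-1}$. We will see in Section \ref{examples} that the new exponent is optimal for all $t\ge d+1\ge4$.

\subsection{Systems of quadratic equations}

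Let $B$ be the symmetric bilinear form with $B(x,x)=Q(x)$. Prescribing $\lambda$ is the same as prescribing the $k\times k$ Gram matrix $M(\lambda)=(B(x_i-x_0,x_j-x_0))$.

Suppose that $k\ge3$ and that $d-k\ge0$ is even. Then $V$ is the orthogonal sum of $(d-k)/2$ hyperbolic planes and a non-degenerate space $V_0$ of dimension $k$. We call $\lambda$ \emph{admissible} if $M(\lambda)$ is the Gram matrix of a basis of $V_0$, that is, if $(-1)^{(d-k)/2}\det Q\cdot\det M(\lambda)$ is a non-zero square. The number of admissible $\lambda$ is
\[
|GL_k(\F_q)|/|O(V_0)|=\left(\tfrac12+o(1)\right)q^{\binom{k+1}{2}} .
\]
When $k=d$, they account for all non-degenerate simplices in $V$.

\begin{theorem}\label{even}
Let $k\ge3$ and let $d-k\ge0$ be even. Put $\delta=\frac1k$ if $q$ is prime, and $\delta=\frac1{k-1}$ otherwise. Suppose that $K\ge1$ and
\[
|\cE|\ge Kq^{\frac{d+k}{2}-1+\delta}.
\]
Then the proportion of admissible $\lambda$ for which (\ref{system}) has no solution is $O(K^{-1/\delta}+q^{-1})$.
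\end{theorem}

Thus a large constant $K$ gives a positive proportion of all congruence classes, and $K\to\infty$ gives almost all admissible ones. This improves (\ref{record}) for $k\ge3$ over prime fields, and for $k\ge4$ over all fields. For example, the exponent for tetrahedra in $\F_p^3$ drops from $5/2$ to $7/3$.

When $d-k$ is odd, the exponent in (\ref{record}) cannot be lowered. We show that it already gives the full conclusion of Vinh's theorem.

\begin{theorem}\label{odd}
Let $k\ge2$ and let $d-k\ge1$ be odd. If $|\cE|\gg q^{(d+k-1)/2}$, then (\ref{system}) is solvable for $(1-o(1))q^{\binom{k+1}{2}}$ choices of $\lambda$.
\end{theorem}

\subsection{Sharpness}

\begin{theorem}\label{sharp}
Let $k\ge3$ and let $d-k\ge0$ be even.
\begin{enumerate}
\item If $q$ is prime and $1\le a\le q$ is an integer, there is a set of size $aq^{\frac{d+k}{2}-1}$ in which (\ref{system}) is solvable for only a proportion $O(a^k/q)$ of all $\lambda$.
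\item If $q=r^{k-1}$ for a prime power $r$, there is a set of size $q^{\frac{d+k}{2}-1+\frac1{k-1}}$ in which (\ref{system}) has no solution for a proportion at least $\frac13-o(1)$ of the admissible $\lambda$.
\item There is a set of size $q^{\frac{d+k}{2}}$ in which (\ref{system}) is solvable only if $\lambda$ is admissible or $M(\lambda)$ is singular.
\end{enumerate}
\end{theorem}

The first two parts show that neither value of $\delta$ in Theorem \ref{even} can be reduced. The third shows that the restriction to admissible $\lambda$ is unavoidable below Vinh's exponent.

Two questions are left open. We do not improve (\ref{record}) for triangles in even dimensions. Also, if one asks only for a positive proportion of the classes over all fields, the best value of $\delta$ is known only to lie between $\frac1k$ and $\frac1{k-1}$.

\section{Properties of orthogonal and affine groups}

We will use Witt's theorem in the following form: every linear bijection between two subspaces of $V$ that preserves $Q$ extends to an element of $O(V)$. The subspaces may be degenerate. Unless they are called affine, lines and planes in $V$ pass through the origin. The following count is standard.

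\begin{lemma}\label{orbit}
Let $v_1,\dots,v_j\in V$ be linearly independent. The $O(V)$-orbit of $(v_1,\dots,v_j)$ consists of all independent $j$-tuples with the same Gram matrix, and its size is $\asymp q^{jd-\binom{j+1}{2}}$.
\end{lemma}

\begin{proof}
The first claim is Witt's theorem. Let $U=\langle v_1,\dots,v_{j-1}\rangle$. By induction, it is enough to show that $v_j$ has $\asymp q^{d-j}$ images under the pointwise stabilizer of $U$. These images are the vectors $v_j+y\notin U$ with $y\in U^\perp$ and $Q(y)+2B(v_j,y)=0$. The form $B(v_j,\cdot)$ is non-zero on $U^\perp$, which has dimension $d-j+1$. Hence there are at most $2q^{d-j}$ solutions $y$.

If $Q$ vanishes on $U^\perp$, there are $q^{d-j}$ solutions. For each of them $B(v_j+y,\cdot)=B(v_j,\cdot)\ne0$ on $U^\perp$, so $v_j+y\notin U$. Otherwise $Q(y)B(v_j,y)\ne0$ for at least $(1-3/q)q^{d-j+1}$ vectors $y\in U^\perp$. The reflections along these vectors fix $U$, and non-proportional vectors give different images of $v_j$.
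\end{proof}

From now on $d\ge3$. In particular, the isotropic lines form a single orbit of size $\asymp q^{d-2}$.

Let $f=N1_{\cE}$ and $F=f-1$, so that $X(g)=\E_xf(x)f(gx)$. Fix a non-trivial additive character $\chi$ of $\F_q$ and put $\wF(\xi)=\E_xF(x)\chi(-B(x,\xi))$. Then
\[
\wF(0)=0,\qquad |\wF(\xi)|\le1,\qquad \sum_\xi|\wF(\xi)|^2=N-1 .
\]
The function $Y=X-1$ has the expansion
\[
Y(g)=\sum_{\xi\in V}h_\theta(\xi)\chi(B(z,\xi)),\qquad h_\theta(\xi)=\overline{\wF(\xi)}\,\wF(\theta\xi).
\]
For a subspace $P$, let $Y_P$ be the part of this sum with $\xi\in P$, and put
\[
N_P=\sum_{\xi\in P}|\wF(\xi)|^2,\qquad f_P(x)=\E_{y\in P^\perp}f(x+y),\qquad F_P=f_P-1 .
\]
We regard $f_P$ as a function on $V/P^\perp$. It satisfies $0\le f_P\le N$ and $\E f_P=1$. The Fourier transform of $F_P$ is $\wF1_P$, so $\E F_P^2=N_P$ and
\begin{equation}\label{YP}
1+Y_P(g)=\E_xf_P(x)f_{\theta P}(gx).
\end{equation}
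In particular, $Y_P$ is real. With $\ell$ running over all lines, we have
\begin{equation}\label{sup}
Y=\sum_\ell Y_\ell,\qquad \sum_\ell|Y_\ell|\le\sum_\xi|h_\theta(\xi)|\le N,\qquad \sum_\ell N_\ell\le N .
\end{equation}
By orthogonality in $z$ and Lemma \ref{orbit},
\begin{equation}\label{second}
\E Y=0,\qquad \E Y^2=\sum_\ell\E Y_\ell^2=\sum_\xi|\wF(\xi)|^2\,\E_\theta|\wF(\theta\xi)|^2\lesssim N^2q^{1-d}.
\end{equation}
Together, (\ref{sup}) and (\ref{second}) give the estimate used in \cite{bhipr}:
\begin{equation}\label{old}
\E|Y|^j\lesssim N^jq^{1-d}\qquad(j\ge2).
\end{equation}
The link with congruent copies also comes from \cite{bhipr}. For $\mathbf x\in V^t$, let $\nu_t(\mathbf x)=\E_g\prod_{i=1}^tf(gx_i)$. This is positive exactly when $\mathbf x$ has a congruent copy in $\cE$, and
\begin{equation}\label{nu}
\E_{\mathbf x}\nu_t=1,\qquad \E_{\mathbf x}\nu_t^2=\E_{g,g'}X(g'g^{-1})^t=\E X^t .
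\end{equation}

We also need two facts about the affine group. The letter $\gamma$ always denotes a uniformly random map $s\mapsto\alpha s+\beta$ of $\F_q$ with $\alpha\ne0$. For $s\ne s'$, the pair $(\gamma s,\gamma s')$ is uniform among pairs of distinct elements. Inner products and norms of functions on $\F_q$ refer to the uniform probability measure.

\begin{lemma}\label{affine}
Let $\phi,\psi$ be real functions on $\F_q$.
\begin{enumerate}
\item The variable $\langle\phi,\psi\circ\gamma\rangle$ has mean $\E\phi\,\E\psi$ and variance $\Var\phi\,\Var\psi/(q-1)$.
\item For $\tau\in\F_q^4$, let $A_\phi(\tau)=\E_\gamma\prod_{i=1}^4\phi(\gamma\tau_i)$. If $\tau$ is uniform among the non-constant vectors, then the standard deviation of $A_\phi(\tau)$ is $O(q^{-1/2}\|\phi\|_2^4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first part we may assume that $\E\phi=\E\psi=0$. Expand the square, and use $\sum_{s\ne s'}\phi(s)\phi(s')=-q\|\phi\|_2^2$ together with $\E_\gamma\psi(\gamma s)\psi(\gamma s')=-\|\psi\|_2^2/(q-1)$ for $s\neq s'$.

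For the second part, let $\mu=\E\phi$ and $\langle\phi,\phi\circ\gamma\rangle=\mu^2+y_\gamma$. Then $\mu^2,|y_\gamma|\le\|\phi\|_2^2$, $\E y_\gamma=0$ and $\E y_\gamma^2\lesssim\|\phi\|_2^4/q$. Over all $\tau\in\F_q^4$, the function $A_\phi$ has mean $\mu^4$ and variance
\[
\E(\mu^2+y_\gamma)^4-\mu^8\lesssim\|\phi\|_2^8/q .
\]
Removing the $q$ constant vectors at most doubles the variance.
\end{proof}

\section{Frequencies on one line}

In this section we estimate the functions $Y_\ell$. This is the only place where prime fields behave differently from other fields. For them we use the following theorem of Lewko, also proved by Miao and Xie.

\begin{theorem}[{\cite[Theorem 1]{lewko}, \cite[Theorem 1.1]{mx}}]\label{st}
For a prime $p$, the number of incidences between $n$ points and $L$ affine lines in $\F_p^2$ is $O((nL)^{2/3}+n+L+nL/p)$.
\end{theorem}

We need a routine consequence for Cartesian products. A similar summation over rich lines is used for planar motions in \cite{phstx}. Write $x_+=\max(x,0)$.

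\begin{lemma}\label{rich}
There is an absolute constant $C_0$ with the following property. Let $p$ be prime, let $A,A'\subset\F_p$, and put $n=|A||A'|$ and $i(\gamma)=|A\cap\gamma^{-1}A'|$. For $t\ge4$,
\[
\sum_\gamma\bigl(i(\gamma)-C_0n/p\bigr)_+^t\lesssim pn+n^{(t+1)/2}.
\]
\end{lemma}

\begin{proof}
The maps with $i(\gamma)<C_0$ contribute $O(\sum_\gamma i(\gamma))=O(pn)$. We always have $i(\gamma)\le\sqrt n$. For $C_0\max(1,n/p)\le m\le\sqrt n$, let $L_m$ be the number of maps with $i(\gamma)\ge m$. Apply Theorem \ref{st} to their graphs and the point set $A\times A'$. If $C_0$ is large, the last two terms are absorbed, and $L_m\lesssim n^2/m^3+n/m\lesssim n^2/m^3$. Now sum $m^tL_m$ over dyadic values of $m$.
\end{proof}

For $t\ge5$, the older theorem of Stevens and de Zeeuw (\cite[Theorem 4]{sdz}) is enough. For $a=|A|\le|A'|=b$, it bounds the incidences between $A\times A'$ and $L$ lines by $O(a^{3/4}b^{1/2}L^{3/4}+L)$, provided that $ab^2\le L^3$ and $aL\le cp^2$ for a small absolute constant $c$. This gives $L_m\lesssim an^2/m^4$. The same bound holds if the first condition fails, since then $L_m\le b$ and we may assume $m\le a$. It also holds if the second condition fails, since Lemma \ref{affine} then gives $L_m^2\lesssim p^2n^2/m^4\lesssim aL_mn^2/m^4$. Dyadic summation again proves the lemma. As a result, Theorem \ref{st} is needed only for $d=3$ in Theorem \ref{moment}, and for $k=3$ in Theorem \ref{even}.

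\begin{lemma}\label{oneline}
For $t\ge4$,
\[
\sum_\ell\E|Y_\ell|^t\lesssim \frac{N^{t-1}}{q^{d-1}}+\frac{N^{2t-2}}{q^{d+t-3}}+\frac{N^{t-2}}{q^{d-2}} .
\]
If $q$ is prime, the last term can be omitted.
\end{lemma}

\begin{proof}
\emph{Non-isotropic lines.} Since $|h_\theta|\le1$,
\[
\E_z|Y_\ell|^t\le\Bigl(\sum_{\xi\in\ell}|h_\theta(\xi)|\Bigr)^{t-2}\sum_{\xi\in\ell}|h_\theta(\xi)|^2\le(N_\ell N_{\theta\ell})^{(t-1)/2}.
\]
The orbit of a non-isotropic vector meets each line at most twice. Hence $\theta\ell$ is uniform on a set of $\asymp q^{d-1}$ lines, and the non-isotropic lines contribute
\[
\lesssim q^{1-d}\Bigl(\sum_\ell N_\ell^{(t-1)/2}\Bigr)^2\le N^{t-1}q^{1-d}.
\]

\emph{Isotropic lines.} Choose a vector $w_\ell$ spanning each isotropic line $\ell$, and view $f_\ell$ as a function of $s=B(x,w_\ell)\in\F_q$. For each isotropic $\ell'$, the event $\theta\ell=\ell'$ has probability $\asymp q^{2-d}$. Conditioned on it, $\theta^{-1}w_{\ell'}$ is a uniform non-zero multiple of $w_\ell$. By (\ref{YP}), $1+Y_\ell$ is then distributed as $\langle f_\ell,f_{\ell'}\circ\gamma\rangle$.

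Let $u=f_\ell1_{\{f_\ell>2\}}$, define $u'$ from $f_{\ell'}$ in the same way, and put $\Phi=\langle u,u'\circ\gamma\rangle$. We have
\begin{equation}\label{u}
0\le u\le N,\qquad \E u\le1,\qquad \|u\|_2^2\le4N_\ell ,
\end{equation}
and similarly for $u'$. From $f_\ell\le2+u$ and $f_{\ell'}\le2+u'$ we get $0\le1+Y_\ell\le4+\Phi$. It follows that
\[
|Y_\ell|^t\lesssim Y_\ell^2+(\Phi-4C_0)_+^t .
\]
The terms $Y_\ell^2$ contribute $O(N^2q^{1-d})$ by (\ref{second}). It remains to bound
\begin{equation}\label{remain}
q^{2-d}\sum_{\ell,\ell'}\E_\gamma(\Phi-4C_0)_+^t .
\end{equation}

For general $q$, expand $\Phi^t$ as a sum over $(s_1,\dots,s_t)\in\F_q^t$. The constant tuples contribute $q^{1-t}\,\E u^t\,\E u'^t$ to $\E\Phi^t$. For a fixed pair $i\ne j$, the tuples with $s_i\ne s_j$ contribute at most
\[
(\max_\gamma\Phi)^{t-2}\,q^{-2}\sum_{s\ne s'}u(s)u(s')\,\E_\gamma u'(\gamma s)u'(\gamma s')\le2(\|u\|_2\|u'\|_2)^{t-2}.
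\]
Therefore
\[
\E\Phi^t\lesssim q^{1-t}N^{2t-4}N_\ell N_{\ell'}+(N_\ell N_{\ell'})^{(t-2)/2}.
\]
Since $t\ge4$, inserting this in (\ref{remain}) gives the last two terms of the lemma.

Now let $q$ be prime. For $j\ge1$ with $2^j<N$, put $A_j=\{s:2^j<u(s)\le2^{j+1}\}$, and define $A'_{j'}$ from $u'$ likewise. For a pair $(j,j')$, write
\[
\Lambda=2^{j+j'},\qquad n=|A_j||A'_{j'}|,\qquad i(\gamma)=|A_j\cap\gamma^{-1}A'_{j'}| .
\]
By (\ref{u}), $\sum_{j,j'}\Lambda n\le q^2$ and $\Lambda^2n\le16q^2N_\ell N_{\ell'}$. Since $\Phi\le4\sum_{j,j'}\Lambda i(\gamma)/q$, we have
\[
(\Phi-4C_0)_+\le4\sum_{j,j'}\frac{\Lambda}{q}\bigl(i(\gamma)-C_0n/q\bigr)_+ .
\]
By Lemma \ref{rich}, the $t$-th moment of each summand is
\[
\lesssim\frac{\Lambda^t}{q^{t+2}}\,n\Bigl(q+(q^2/\Lambda)^{(t-1)/2}\Bigr)
\lesssim N_\ell N_{\ell'}\Bigl(\frac{\Lambda^{t-2}}{q^{t-1}}+\frac{\Lambda^{(t-3)/2}}{q}\Bigr).
\]
Both powers of $\Lambda$ are positive. Minkowski's inequality therefore leads to geometric series in $j$ and $j'$, and
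\[
\E_\gamma(\Phi-4C_0)_+^t\lesssim N_\ell N_{\ell'}\Bigl(\frac{N^{2t-4}}{q^{t-1}}+\frac{N^{t-3}}{q}\Bigr).
\]
Inserting this in (\ref{remain}) gives the first two terms of the lemma.
\end{proof}

\section{Frequencies on different lines -- Proof of Theorem \ref{moment}}

We will show that the large values of $Y$ come essentially from a single line. The decomposition is in the spirit of the broad--narrow argument of Bourgain and Guth (\cite{bg}). Define
\[
Z=\sum_{\ell\ne\ell'}Y_\ell Y_{\ell'},\qquad Z'=\sum_{\ell\ne\ell'}Y_\ell^2Y_{\ell'}^2 .
\]

\begin{lemma}\label{split}
For $t\ge4$,
\[
\E|Y|^t\lesssim\sum_\ell\E|Y_\ell|^t+N^{t-4}\,\E Z^2+N^tq^{-d}.
\]
\end{lemma}

\begin{proof}
Let $S=\sum_\ell Y_\ell^2$ and $S_*=\max_\ell Y_\ell^2$. Then $Z'\ge S(S-S_*)\ge(S-S_*)^2$, so
\[
Y^2=S+Z\le S_*+\sqrt{Z'}+|Z| .
\]
By (\ref{sup}), both $|Z|$ and $\sqrt{Z'}$ are at most $N^2$. Hence
\[
|Y|^t\lesssim\sum_\ell|Y_\ell|^t+N^{t-4}(Z^2+Z').
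\]
For fixed $\theta$ and $\ell\ne\ell'$, the variables $Y_\ell$ and $Y_{\ell'}$ are independent as functions of $z$. By Lemma \ref{orbit},
\[
\E Z'=\sum_{\xi,\xi'\text{ independent}}|\wF(\xi)\wF(\xi')|^2\,\E_\theta|\wF(\theta\xi)\wF(\theta\xi')|^2\lesssim N^4q^{3-2d}\le N^4q^{-d}.\qedhere
\]
\end{proof}

The gain over (\ref{old}) comes from the next lemma, whose proof occupies the following three subsections.

\begin{lemma}\label{twolines}
Suppose that $N^d\le q^{d-1}$. If $d\ge4$, then $\E Z^2\lesssim N^4q^{-d}$. If $d=3$, then
\[
\E Z^2\lesssim N^3q^{-2}+\sum_\ell\E Y_\ell^4 .
\]
\end{lemma}

\subsection{Orbits of quadruples}

Averaging over $z$, we see that $\E Z^2$ is the sum of $\E_\theta\prod_{i=1}^4h_\theta(\xi_i)$ over the quadruples with $\xi_1+\xi_2+\xi_3+\xi_4=0$ in which both $(\xi_1,\xi_2)$ and $(\xi_3,\xi_4)$ are linearly independent. These quadruples form a union of $O(V)$-orbits. The contribution of any orbit $\cO$ of quadruples is
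\begin{equation}\label{positive}
\sum_{\xi\in\cO}\E_\theta\prod_{i=1}^4h_\theta(\xi_i)=\frac{|T(\cO)|^2}{|\cO|},\qquad T(\cO)=\sum_{\xi\in\cO}\prod_{i=1}^4\wF(\xi_i).
\end{equation}
This is non-negative, so we may include further orbits whenever it is convenient. To an orbit we attach the invariants
\[
r_i=Q(\xi_i),\qquad a=Q(\xi_1+\xi_2)=Q(\xi_3+\xi_4),\qquad b=Q(\xi_1+\xi_3)=Q(\xi_2+\xi_4).
\]
Let $\sigma_r=\sum_{Q(\xi)=r}|\wF(\xi)|^2$. Let $\omega(r,r',a)$ be the sum of $|\wF(\xi)\wF(\xi')|^2$ over the pairs with $Q(\xi)=r$, $Q(\xi')=r'$ and $Q(\xi+\xi')=a$. Then $\sum_a\omega(r,r',a)=\sigma_r\sigma_{r'}$ and $\sum_r\sigma_r\le N$.

\emph{Quadruples of rank three.} By Lemma \ref{orbit}, such an orbit is determined by $(r_1,\dots,r_4,a,b)$ and has size $\asymp q^{3d-6}$. Its projection to any two coordinates is an orbit of size $\asymp q^{2d-3}$, so the fibers have size $O(q^{d-3})$. The Cauchy--Schwarz inequality, applied in two ways, gives
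\[
|T(\cO)|^2\lesssim q^{2d-6}\omega(r_1,r_2,a)\,\omega(r_3,r_4,a),\qquad
|T(\cO)|^2\lesssim q^{2d-6}\omega(r_1,r_3,b)\,\omega(r_2,r_4,b).
\]
We take the geometric mean of these bounds. We have
\[
\sum_a\sqrt{\omega(r_1,r_2,a)\,\omega(r_3,r_4,a)}\le\sqrt{\sigma_{r_1}\sigma_{r_2}\sigma_{r_3}\sigma_{r_4}},
\]
and the sum over $b$ obeys the same bound. So these orbits contribute
\[
\lesssim q^{6-3d}q^{2d-6}\sum_{r_1,\dots,r_4}\sigma_{r_1}\sigma_{r_2}\sigma_{r_3}\sigma_{r_4}\le N^4q^{-d}.
\]

\emph{Quadruples of rank two.} Now $|\cO|\asymp q^{2d-3}$, and a member of $\cO$ is determined by either of the pairs $(\xi_1,\xi_2)$ and $(\xi_3,\xi_4)$. Hence
\[
|T(\cO)|^2\le\omega(r_1,r_2,a)\,\omega(r_3,r_4,a).
\]
Let $P$ be the plane spanned by the quadruple, and let $\rho=\dim(P\cap P^\perp)$. We claim that at most $2q^\rho$ orbits share the invariants $(r_1,\dots,r_4,a)$. By Lemma \ref{orbit} they have representatives with a common pair $(\xi_1,\xi_2)$, so it is enough to count the possible $\xi_3\in P$.

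If $\rho=2$, there are at most $q^2$. If $\rho=1$, the equation $Q(\xi_3)=r_3$ has at most $2q$ solutions in $P$. If $\rho=0$, put $\zeta=\xi_1+\xi_2$ and let $v$ span $P\cap\zeta^\perp$. Since $2B(\xi_3,\zeta)=r_4-r_3-a$, any two solutions differ by a multiple of $v$. If $\xi_3$ and $\xi_3+sv$ are solutions, then $2sB(\xi_3,v)+s^2Q(v)=0$. Here $B(\xi_3,v)\ne0$, because $\xi_3\notin\langle\zeta\rangle$. So there are at most two solutions, and the claim follows.

The orbits with a given $\rho$ therefore contribute $O(N^4q^{3-2d+\rho})$. This is $O(N^4q^{-d})$ when $\rho\le d-3$. Since $\rho\le\min(2,d-2)$, the only cases left are
\[
(d,\rho)=(4,2)\qquad\text{and}\qquad(d,\rho)=(3,1).
\]
In both cases the quadruple spans a plane in the family $\cP=\{P:P^\perp\subset P\}$.

A vector $\xi\ne0$ lies in at most two planes of $\cP$. Indeed, for $d=4$ it must be isotropic, and the planes correspond to the isotropic lines of $\xi^\perp/\langle\xi\rangle$. For $d=3$ they correspond to the isotropic lines of $\xi^\perp$. In each case we are counting zeros of a non-zero binary quadratic form. Consequently,
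\begin{equation}\label{planes}
\sum_{P\in\cP}N_P\le2N .
\end{equation}

\subsection{Totally isotropic planes in dimension four}

Let $d=4$. We bound the contribution of all zero-sum quadruples that span a plane of $\cP$. The linear relations of such a quadruple form a two-dimensional subspace of $\F_q^4$ containing $\mathbf 1=(1,1,1,1)$. There are $q^2+q+1$ such subspaces. By Witt's theorem, this subspace determines the orbit, which has size $\asymp q^5$.

For a non-constant $\tau\in\F_q^4$, let $T_P(\tau)$ be the sum of $\prod_i\wF(\xi_i)$ over the quadruples that span $P$ and have relation space $\langle\mathbf 1,\tau\rangle$. Each relation space arises from equally many $\tau$. By (\ref{positive}), the contribution in question is
\begin{equation}\label{four}
\lesssim q^{-3}\,\E_\tau\Bigl|\sum_{P\in\cP}T_P(\tau)\Bigr|^2,
\end{equation}
where $\tau$ is uniform among the non-constant vectors. We estimate the mean and the standard deviation of $T_P$ separately.

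Since $|F_P|,|F_\ell|\le N\le q$ and $\sum_{\ell\subset P}N_\ell=N_P$, the mean is
\[
\E_\tau T_P(\tau)=\frac{1}{q^2+q+1}\Bigl(\E F_P^4-\sum_{\ell\subset P}\E F_\ell^4\Bigr)=O\Bigl(\frac{NN_P}{q}\Bigr).
\]
Next, by orthogonality,
\[
T_P(\tau)=\E_{x,y\in V/P^\perp}\prod_{i=1}^4F_P(x+\tau_iy)-\sum_{\ell\subset P}\E_{x,y\in V/\ell^\perp}\prod_{i=1}^4F_\ell(x+\tau_iy).
\]
The terms with $y=0$ do not depend on $\tau$. Put $\phi_{x,y}(s)=F_P(x+sy)$, and identify each $V/\ell^\perp$ with $\F_q$. In the notation of Lemma \ref{affine},
\[
T_P(\tau)=\mathrm{const}+(1-q^{-2})\,\E_{x,\,y\ne0}A_{\phi_{x,y}}(\tau)-(1-q^{-1})\sum_{\ell\subset P}A_{F_\ell}(\tau).
\]
For $s\ne s'$ and uniform $x,y$, the points $x+sy$ and $x+s'y$ are independent. Hence
\[
\E_{x,y}\|\phi_{x,y}\|_2^4\le N_P^2+q^{-1}\E F_P^4\le2NN_P .
\]
Also $\sum_{\ell\subset P}\|F_\ell\|_2^4\le N_P^2\le NN_P$. By Lemma \ref{affine} and Minkowski's inequality, the standard deviation of $T_P$ is $O(q^{-1/2}NN_P)$.

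We conclude that $(\E_\tau|T_P|^2)^{1/2}\lesssim q^{-1/2}NN_P$. By Minkowski's inequality and (\ref{planes}), the quantity (\ref{four}) is $O(N^4q^{-4})$. This proves Lemma \ref{twolines} for all $d\ge4$.

\subsection{Tangent planes in dimension three}

Let $d=3$, so that $N^3\le q^2$. The orbits treated so far contribute $O(N^4q^{-3})=O(N^3q^{-2})$. The family $\cP$ is a single orbit of $q+1$ planes, the orthogonal complements of the isotropic lines. Put $D_P=Y_P-Y_{P^\perp}$. The zero-sum quadruples that span a plane of $\cP$ contribute
\[
\sum_{P\in\cP}\Bigl(\E Y_P^4-\sum_{\ell\subset P}\E Y_\ell^4\Bigr)\le8\sum_\ell\E Y_\ell^4+8\sum_{P\in\cP}\E D_P^4 .
\]
In view of (\ref{planes}), it suffices to prove that for all $P,P'\in\cP$,
\begin{equation}\label{three}
\E\bigl(D_P^4\mid\theta P=P'\bigr)\lesssim q^{-1}NN_PN_{P'} .
\end{equation}

Choose a basis $w,e$ of $P$ with $w\in P^\perp$, and let $w',e'$ be its image under some isometry from $P$ to $P'$. Use the coordinates $(s,x)=(B(v,w),B(v,e))$ for $v\in V/P^\perp$, and the corresponding coordinates for $P'$. Conditioned on $\theta P=P'$, we have $\theta^{-1}w'=\alpha w$ and $\theta^{-1}e'=\pm e+\beta w$. By Witt's theorem, $\alpha\in\F_q^*$, $\beta\in\F_q$ and the sign are uniform and independent. Thus $g$ acts by
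\[
(s,x)\mapsto(\gamma s,\ \pm x+\beta s+\beta_0),
\]
where $\gamma$, $\beta$, $\beta_0$ and the sign are uniform and independent.

Write $f_P(s,x)=\sum_{c\in\F_q}\varphi_c(s)\chi(cx)$ and $n(s)=\sum_{c\ne0}|\varphi_c(s)|^2$. Define $\varphi'_c$ and $n'$ from $f_{P'}$ in the same way. Since $0\le f_P\le N$, we have $|\varphi_{-c}|=|\varphi_c|\le\varphi_0=f_{P^\perp}$, and
\begin{equation}\label{phi}
\|\varphi_c\|_1\le1,\qquad n(s)\le N^2,\qquad \E n=\sum_{c\ne0}\|\varphi_c\|_2^2\le N_P .
\end{equation}
By (\ref{YP}),
\[
D_P=\sum_{c\ne0}\E_s\,\varphi_{\mp c}(s)\,\varphi'_c(\gamma s)\,\chi(c(\beta s+\beta_0)).
\]
Taking the fourth power and averaging over $\beta$ and $\beta_0$, we bound the left side of (\ref{three}) by
\begin{equation}\label{expand}
q^{-4}\sum_{\substack{c_1,\dots,c_4\ne0\\ \sum c_i=0}}\ \sum_{\substack{s_1,\dots,s_4\\ \sum c_is_i=0}}\ \prod_{i=1}^4|\varphi_{c_i}(s_i)|\cdot\E_\gamma\prod_{i=1}^4|\varphi'_{c_i}(\gamma s_i)| .
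\end{equation}
The terms with $s_1=\dots=s_4$ contribute at most
\[
q^{-3}\,\E_{s,s'}\Bigl(\sum_{c\ne0}|\varphi_c(s)\varphi'_c(s')|\Bigr)^4\le q^{-3}\,\E n^2\,\E n'^2\le q^{-3}N^4N_PN_{P'}\le q^{-1}NN_PN_{P'} .
\]

In the other terms no three of the $s_i$ coincide, since the two linear conditions would then force all four to coincide. So the indices can be split into two pairs, each carrying two distinct values of $s$. The Cauchy--Schwarz inequality then gives
\[
\E_\gamma\prod_{i=1}^4|\varphi'_{c_i}(\gamma s_i)|\le2\prod_{i=1}^4\|\varphi'_{c_i}\|_2 .
\]
Once $s_3$ and $s_4$ are fixed, $s_2$ is a bijective function of $s_1$. Hence, by (\ref{phi}),
\[
q^{-4}\sum_{\sum c_is_i=0}\ \prod_{i=1}^4|\varphi_{c_i}(s_i)|\le q^{-1}\|\varphi_{c_1}\|_2\|\varphi_{c_2}\|_2 .
\]
For fixed $c_1,c_2$, the sum of $\|\varphi'_{c_3}\|_2\|\varphi'_{c_4}\|_2$ over the allowed $c_3,c_4$ is at most $N_{P'}$. So these terms of (\ref{expand}) contribute at most
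\[
2q^{-1}N_{P'}\Bigl(\sum_{c\ne0}\|\varphi_c\|_2\|\varphi'_c\|_2\Bigr)^2\le2q^{-1}N_PN_{P'}^2 .
\]
This proves (\ref{three}) and finishes the proof of Lemma \ref{twolines}.

\subsection{Proof of Theorem \ref{moment}}

Write $\varepsilon_t$ for $\varepsilon$. In both cases of the theorem, the conditions $\varepsilon_t\le1$ and $t\ge d+1$ imply that $N^d\le q^{d-1}$ and $N^{t-1}q^{1-d}\le\varepsilon_t$. Hence $N^tq^{-d}\le\varepsilon_t$, and
\[
\frac{N^{2t-2}}{q^{d+t-3}}=\Bigl(\frac{N^{t-1}}{q^{d-1}}\Bigr)^2q^{d+1-t}\le\varepsilon_t .
\]
If $d\ge4$, or if $d=3$ and $t=4$, Lemmas \ref{oneline}, \ref{split} and \ref{twolines} now give $\E|Y|^t\lesssim\varepsilon_t$. If $d=3$ and $t>4$, then $\varepsilon_4\le1$, and
\[
\E|Y|^t\le N^{t-4}\,\E Y^4\lesssim N^{t-4}\varepsilon_4=\varepsilon_t .
\]
For $2\le j\le t-1$ we have $\E|Y|^j\lesssim\varepsilon_t$ by (\ref{old}). Since $\E Y=0$, expanding $(1+Y)^t$ gives $\E X^t=1+O(\varepsilon_t)$.

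By (\ref{nu}), $\E(\nu_t-1)^2=O(\varepsilon_t)$. So $\nu_t$ vanishes on a proportion $O(\varepsilon_t)$ of $V^t$, and the theorem follows.

\section{Isotropic quotients -- Proofs of Theorems \ref{even} and \ref{odd}}

The following reduction is due to Pham, Shen and Xue (\cite{psx1,psx2}). We include a short proof in our notation.

\begin{lemma}\label{quotient}
Let $V$ be the orthogonal sum of $m$ hyperbolic planes and a space $V_0$ of dimension at least $3$. There are a set $\cE_0\subset V_0$ with
\[
|V_0|/|\cE_0|\lesssim1+Nq^{-m}
\]
and a map $\iota:\cE_0\to\cE$ such that $Q(\iota(x)-\iota(y))=Q(x-y)$ for all $x,y\in\cE_0$.
\end{lemma}

\begin{proof}
By induction we may assume that $m=1$. The form $Q$ does not vanish identically on a hyperplane. So each $\xi\ne0$ is orthogonal to $O(q^{d-3})$ of the $\asymp q^{d-2}$ isotropic lines. By averaging, some isotropic line $\ell$ has $N_{\ell^\perp}\lesssim N/q$.

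The function $f_{\ell^\perp}$ is supported on $\cE+\ell$, has mean $1$, and has mean square $1+N_{\ell^\perp}$. Hence $\cE+\ell$ has density at least $(1+N_{\ell^\perp})^{-1}$ in $V$, and therefore in some coset $v+\ell^\perp$. Let $\cE_0$ be the image of $(\cE-v)\cap\ell^\perp$ in $\ell^\perp/\ell$. The form $Q$ descends to this quotient, which is isometric to $V_0$. For $x\in\cE_0$, let $\iota(x)$ be any point of $\cE$ that gives rise to $x$.
\end{proof}

\subsection{Proof of Theorem \ref{even}}

Apply Lemma \ref{quotient} with $m=(d-k)/2$. Then $N_0=q^k/|\cE_0|\lesssim1+q^{1-\delta}/K$. We use Theorem \ref{moment} in $V_0$ with $t=k+1$. For both values of $\delta$,
\[
\varepsilon=(N_0/q^{1-\delta})^{1/\delta}\lesssim K^{-1/\delta}+q^{-1}.
\]
If $\varepsilon>1$ there is nothing to prove. Otherwise only a proportion $O(\varepsilon)$ of the tuples in $V_0^{k+1}$ have no congruent copy in $\cE_0$. Each admissible $\lambda$ is realized by exactly $q^k|O(V_0)|$ tuples, and together these make up a proportion $1-O(1/q)$ of $V_0^{k+1}$. So all but a proportion $O(\varepsilon)$ of the admissible $\lambda$ are realized in $\cE_0$. The map $\iota$ carries these solutions into $\cE$.

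\subsection{Proof of Theorem \ref{odd}}

By Lemma \ref{quotient} with $m=(d-k-1)/2$, we may assume that $d=k+1$ and $|\cE|\gg q^k$. Thus $N=o(q)$. As in \cite{chapman,psx2,vinh}, we split a simplex into a base and an apex.

For an affine subspace $\Pi$ of dimension $k-1$, let $C(\Pi)$ be the number of pairs $(x,x')\in\cE^2$ with $Q(x-y)=Q(x'-y)$ for all $y\in\Pi$. This condition is affine in $y$. Hence, if $y_1,\dots,y_k$ affinely span $\Pi$, then $C(\Pi)$ counts the pairs with the same image under the map
\begin{equation}\label{pin}
\cE\to\F_q^k,\qquad x\mapsto(Q(x-y_1),\dots,Q(x-y_k)).
\end{equation}
This map takes at least $|\cE|^2/C(\Pi)$ values. In particular, $C(\Pi)\ge|\cE|^2q^{-k}$.

Choose $\Pi$ uniformly at random. A pair with $x\ne x'$ is counted only if $\Pi$ lies in a certain affine hyperplane, which has probability at most $q^{-k}$. So
\[
\E\,C(\Pi)\le|\cE|+|\cE|^2q^{-k}=(1+o(1))|\cE|^2q^{-k}.
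\]
The variable $|\cE\cap\Pi|$ has mean $\mu=|\cE|q^{-2}\gg q^{k-2}$. Its variance is at most $\mu$, because two distinct points both lie in $\Pi$ with probability at most $q^{-4}$. Apply Markov's inequality to $C(\Pi)-|\cE|^2q^{-k}$ and Chebyshev's inequality to $|\cE\cap\Pi|$. We find that almost all of the $(1+o(1))q^{2k}$ subspaces $\Pi$ satisfy
\[
C(\Pi)=(1+o(1))|\cE|^2q^{-k},\qquad|\cE\cap\Pi|=(1+o(1))\mu .
\]
Each such $\Pi$ is spanned by at least $(|\cE\cap\Pi|-q^{k-2})^k=(1-o(1))\mu^k$ tuples from $\cE^k$. Call these tuples \emph{good}. There are $(1-o(1))|\cE|^k$ good tuples, and for each of them the map (\ref{pin}) takes $(1-o(1))q^k$ values.

Let $\Omega\subset V^k$ be the set of tuples congruent to a good tuple. Since $\Omega$ is invariant under motions, $\E(\nu_k1_\Omega)=|\Omega\cap\cE^k|/|\cE|^k=1-o(1)$. By (\ref{old}) and (\ref{nu}), $\E\nu_k^2=1+O(N^kq^{-k})=1+o(1)$. The Cauchy--Schwarz inequality shows that $\Omega$ has density $1-o(1)$.

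Almost all of the $q^{\binom k2}$ symmetric matrices of order $k-1$ are non-singular. Since $k-1<d$, each non-singular one is the Gram matrix of a base in $V^k$. By Lemma \ref{orbit}, the congruence class of this base has density $\asymp q^{-\binom k2}$. Hence the good tuples realize $(1-o(1))q^{\binom k2}$ lists of distances. Each list extends by an apex in $(1-o(1))q^k$ ways, and the theorem follows.

\section{Parallel hyperplanes -- Proof of Theorem \ref{sharp}}\label{examples}

We first show that Theorem \ref{moment} is sharp over prime fields. The construction is a version of the one behind the lower bound in \cite{bhipr}. Let $q$ be prime, let $e\ne0$, and put
\begin{equation}\label{slab}
\cE=\{x\in V:B(x,e)\in\{1,\dots,a\}\},
\end{equation}
so that $N=q/a$. Suppose that $(x_1,\dots,x_t)$ has a congruent copy in $\cE$. Then one of the $O(q^{d-1})$ vectors $e'$ in the orbit of $e$ satisfies $B(x_i-x_1,e')\in\{-a,\dots,a\}$ for all $i$. The proportion of such tuples is $O(q^{d-1}(a/q)^{t-1})=O(1/\varepsilon)$, which tends to zero as $\varepsilon\to\infty$.

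Now let $k\ge3$, let $d-k$ be even, and let $V_0$ be as in Section 2. Take a totally isotropic subspace $W\subset V_0^\perp$ of dimension $(d-k)/2$. For any $\cE_0\subset V_0$, the set $\cE=W+\cE_0$ has size $q^{(d-k)/2}|\cE_0|$ and realizes exactly the same $\lambda$ as $\cE_0$. Each such $\lambda$ is admissible or has $M(\lambda)$ singular. The choice $\cE_0=V_0$ proves the third part of the theorem.

For the first part, let $\cE_0$ be the set (\ref{slab}) in $V_0$, and take $t=k+1$. Singular matrices form a proportion $O(1/q)$ of all symmetric matrices, and all admissible $\lambda$ are realized by equally many tuples in $V_0$. So the proportion of realized $\lambda$ is $O(a^k/q)$.

For the second part, let $q=r^{k-1}$. Choose an isotropic vector $w\ne0$ in $V_0$, and put
\[
\cE_0=\{x\in V_0:B(x,w)\in\F_r\},\qquad|\cE_0|=q^{k-1+\frac1{k-1}} .
\]
The Gram matrix of a uniformly random basis $v_1,\dots,v_k$ of $V_0$ gives a uniformly random admissible $\lambda$. If this $\lambda$ is realized in $\cE_0$, then some isotropic $w'\ne0$ has $B(v_i,w')\in\F_r$ for all $i$. In terms of the dual basis $v_1^*,\dots,v_k^*$, one of the events
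\[
H_c:\quad Q(c_1v_1^*+\dots+c_kv_k^*)=0,\qquad c\in\mathbb P^{k-1}(\F_r),
\]
must occur. The dual basis is also uniformly random. At a cost of $O(1/q)$ in the probability of the union, we may replace it by $k$ independent uniform vectors.

There are $(r^k-1)/(r-1)=(1+o(1))q$ events. Each has probability $(1+o(1))/q$, since $k\ge3$. Any two of them are independent, and so are any three whose indices are not collinear.

There are $O(q^2r)$ collinear triples of indices. If the three events of such a triple occur, then a binary quadratic form has three projective zeros, so $Q$ vanishes on the span of two independently chosen uniform vectors. There are $O(q^{2k-3})$ linearly independent pairs with this property by Lemma \ref{orbit}, and $O(q^k)$ linearly dependent ones. The probability is therefore $O(q^{-3})$, and the collinear triples contribute $O(r/q)=o(1)$ in total.

By the Bonferroni inequalities,
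\[
\Pr\Bigl(\bigcup_cH_c\Bigr)\le1-\frac12+\frac16+o(1)=\frac23+o(1).
\]
This proves the second part, and with it Theorem \ref{sharp}.

\end{document}
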